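\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\size}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}

\title{Unipotent matrices and orbits on a Markoff-type K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of O'Dorney's theorem that, for $q \equiv 1$ mod $8$, the $\FF_q$-points of the K3 surface $\WW_4 : x^2+y^2+z^2+x^2y^2z^2 = 4xyz$ fall into two sets of nearly equal size, each preserved by the natural symmetries. The equation forces a product of three $2\times 2$ matrices to have a repeated eigenvalue, and the two sets come from the two classes of nontrivial unipotents in $\SL_2(\FF_q)$. The proof needs no computer algebra, no covering surface, and no form of the Weil conjectures. It also determines the difference between the two sizes exactly.
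\end{abstract}

\section{Introduction}

An equation that is quadratic in each of $x,y,z$ comes with involutions $\sigma_x,\sigma_y,\sigma_z$, each of which exchanges the two roots in one variable. Over a finite field, these tend to mix the solutions thoroughly. For the Markoff equation $x^2+y^2+z^2=3xyz$, results of Bourgain, Gamburd, and Sarnak \cite{BGS} and of Chen \cite{Chen} show that the nonzero solutions modulo any sufficiently large prime make up one orbit.

Fuchs, Litman, Silverman, and Tran \cite{FLST} took up the same question for the K3 surfaces
\[
  \WW_k : x^2+y^2+z^2+x^2y^2z^2 = kxyz
\]
in $(\PP^1)^3$. Their computations turned up an exception: for $q\equiv 1$ mod $8$, the set $\WW_4(\FF_q)$ has two large orbits instead of one. O'Dorney \cite{OD} proved that there is indeed an invariant partition into near-halves. He factors the discriminant in $x$, shows by a computer-assisted identity that one factor has a symmetric square class in the function field, builds the associated double cover, studies its ramification, and counts its points by the Weil conjectures. We know of no other proof.

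This note obtains the same partition more directly. We keep O'Dorney's factorization, but observe that the two factors are, up to sign, the off-diagonal entries of a matrix product $BC$, and that the equation of $\WW_4$ is a condition on the trace of $ABC$ for a diagonal matrix $A$. The symmetry then comes from comparing $ABC$ with $BCA$. The count uses only the Cauchy--Schwarz inequality and the fact that a smooth conic has $q+1$ points.

Several of the ingredients have precedents. The conjugacy class of a commutator is the classical Higman invariant of a pair of matrices, used in connection with the Markoff equation in \cite{MW, Martin}, and our invariant is of the same kind. De Courcy-Ireland, Litman, and Mizuno \cite[\S 3]{dCLM} split certain cubic surfaces using two quadratic characters that never take opposite signs, as we do below. Our use of Cauchy--Schwarz is the standard proof of Vinogradov's bound for bilinear character sums \cite{Vin}.

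\section{Main theorem}

Let $\chi$ be the quadratic character of $\FF_q$, with $\chi(0)=0$. Part of the following statement is \cite[Theorem 2]{OD}; only the last sentence is new.

\begin{thm}\label{thm:main}
Let $\Gamma$ be the group of automorphisms of $\WW_4$ generated by
\begin{itemize}
  \item the permutations of the coordinates;
  \item the involution $\sigma_x$;
  \item the maps $(x,y,z)\mapsto(x,-y,-z)$ and $(x,y,z)\mapsto(x,y^{-1},z^{-1})$.
\end{itemize}
For every prime power $q\equiv 1$ mod $8$, the set $\WW_4(\FF_q)$ is a disjoint union of two $\Gamma$-invariant sets $U_1$, $U_2$ of size $\frac12 q^2+O(q^{3/2})$, with an absolute implied constant. Hence no $\Gamma$-orbit has more than $\frac12 q^2+O(q^{3/2})$ points. Moreover, the sets can be chosen so that
\[
  \size{U_1}-\size{U_2} = 8+8q\,\chi\bigl(1+\sqrt2\bigr).
\]
\end{thm}

\begin{proof}
Fix $i\in\FF_q$ with $i^2=-1$. Write each coordinate $t\in\PP^1(\FF_q)$ as $t_1/t_0$, and put
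\[
  c_t=t_0^2-t_1^2,\qquad s_t=2t_0t_1,\qquad r_t=t_0^2+t_1^2 .
\]
Then $c_t^2+s_t^2=r_t^2$, and $c_t,s_t$ are not both zero. Rescaling $(t_0,t_1)$ multiplies all three by a nonzero square, which will affect none of our signs. In this notation, $\WW_4$ is given, points at infinity included, by
\begin{equation}\label{eq:W}
  c_xc_yc_z+s_xs_ys_z=r_xr_yr_z .
\end{equation}
As an equation for $x$, this reads
\[
  (r_yr_z-c_yc_z)\,x_0^2-2s_ys_z\,x_0x_1+(r_yr_z+c_yc_z)\,x_1^2=0 .
\]
The left side is a nonzero form, because $c_yc_z=s_ys_z=0$ forces $r_yr_z\ne0$. Its discriminant is $-4\Delta_+\Delta_-$, where
\[
  \Delta_\pm=s_yc_z\pm i\,c_ys_z .
\]
So exactly $1+\chi(\Delta_+\Delta_-)$ points of $\WW_4(\FF_q)$ lie above a given pair $(y,z)$.

If $a,b\in\FF_q$ and $ab$ is a square, possibly zero, let $[a,b]$ be the value of $\chi$ on any nonzero member of the pair, with $[0,0]=0$. For $P=(x,y,z)\in\WW_4(\FF_q)$, we may thus define
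\[
  \epsilon(P)=[\Delta_+,\Delta_-]\in\{0,\pm1\}.
\]
This vanishes exactly when $s_y=s_z=0$ or $c_y=c_z=0$. That happens for eight pairs $(y,z)$, with one point above each, and squaring \eqref{eq:W} then gives $s_x=0$ or $c_x=0$ respectively. Hence the zero set $\Sigma$ of $\epsilon$ consists of the eight points at which all three $s_t$ or all three $c_t$ vanish. In particular, $\Sigma$ is stable under permutations.

We claim that $\epsilon$ is $\Gamma$-invariant. The involution $\sigma_x$ leaves $\Delta_\pm$ alone. Negating or inverting both $y$ and $z$ sends $\Delta_\pm$ to $-\Delta_\pm$. Exchanging $y$ and $z$ sends $\Delta_\pm$ to $\pm i\Delta_\mp$, and $i$ is a square since $q\equiv1$ mod $8$. It is therefore enough to treat a $3$-cycle.

\begin{lem}\label{lem:cyclic}
For $P=(x,y,z)\in\WW_4(\FF_q)$, let $P'=(y,z,x)$. Then $\epsilon(P')=\epsilon(P)$.
\end{lem}

\begin{proof}
Suppose that $M=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ is a matrix over $\FF_q$ with $(\tr M)^2=4\det M$. The quadratic form
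\[
  \det(Mv,v)=-\gamma v_1^2+(\alpha-\delta)v_1v_2+\beta v_2^2
\]
has discriminant zero, so it is a constant times the square of a linear form. Its nonzero values, if there are any, thus all have the character $\sgn M:=[\beta,-\gamma]$; if there are none, $\sgn M=0$. Conjugating $M$ by $\SL_2(\FF_q)$ preserves the set of values, and hence preserves $\sgn M$. (On nontrivial unipotents, this sign distinguishes the two conjugacy classes.)

Represent Hamilton's quaternion units by
\[
  \qi=\begin{pmatrix} i&0\\0&-i\end{pmatrix},\qquad
  \qj=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
  \qk=\qi\qj=\begin{pmatrix}0&-i\\-i&0\end{pmatrix},
\]
and set
\[
  A=c_x-s_x\qi,\qquad B=c_y-s_y\qj,\qquad C=c_z-s_z\qk,\qquad M(P)=ABC .
\]
Explicitly, with $\lambda=x_0-ix_1$ and $\mu=x_0+ix_1$,
\[
  A=\begin{pmatrix}\lambda^2&0\\0&\mu^2\end{pmatrix},\qquad
  BC=\begin{pmatrix}c_yc_z+is_ys_z&\Delta_+\\-\Delta_-&c_yc_z-is_ys_z\end{pmatrix}.
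\]
The matrix $M(P)$ has trace $2(c_xc_yc_z+s_xs_ys_z)$ and determinant $(r_xr_yr_z)^2$. So by \eqref{eq:W}, the sign $e(P)=\sgn M(P)$ is defined.

Conjugation by $\frac12(1+\qi+\qj+\qk)\in\SL_2(\FF_q)$ acts as $\qi\mapsto\qj\mapsto\qk\mapsto\qi$, so it carries $M(P')$ to $BCA$. Reading off the off-diagonal entries of $ABC$ and $BCA$, we get
\[
  e(P)=[\lambda^2\Delta_+,\ \mu^2\Delta_-],\qquad e(P')=[\mu^2\Delta_+,\ \lambda^2\Delta_-].
\]
The lemma is clear on $\Sigma$, so let $P\notin\Sigma$. Since $\lambda$ and $\mu$ are not both zero,
\begin{equation}\label{eq:signs}
  \text{each of $e(P)$, $e(P')$ is $\epsilon(P)$ or $0$, and they are not both $0$.}
\end{equation}
Apply this to $P$, $P'$, and $P''$, noting that $P'''=P$. If $e(P')\ne0$, then $\epsilon(P')=e(P')=\epsilon(P)$. Otherwise $e(P)$ and $e(P'')$ are both nonzero, and $\epsilon(P')=e(P'')=\epsilon(P'')=e(P)=\epsilon(P)$.
\end{proof}

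We now have the $\Gamma$-invariant sets $U_1=\{\epsilon\ge0\}$ and $U_2=\{\epsilon=-1\}$, and it remains to find the difference and the sum of their sizes. Both rest on one fact: for a binary quadratic form $Q$ with nonzero discriminant, the conic $w^2=Q(t_0,t_1)$ has $q+1$ points, that is,
\begin{equation}\label{eq:conic}
  \sum_{t\in\PP^1(\FF_q)}\chi(Q(t))=0 .
\end{equation}

For the difference, note that the values of $\epsilon$ above $(y,z)$ add up to $\chi(\Delta_+)+\chi(\Delta_-)$, whether there are two points, one, or none. The substitution $y\mapsto-y$ turns $\Delta_-$ into $-\Delta_+$, so
\[
  \size{U_1}-\size{U_2}=\size{\Sigma}+\sum_P\epsilon(P)=8+2\sum_{y,z\in\PP^1(\FF_q)}\chi(\Delta_+).
\]
For fixed $z$, the form $\Delta_+=is_zy_0^2+2c_zy_0y_1-is_zy_1^2$ has discriminant $4(c_z^2-s_z^2)$. By \eqref{eq:conic}, only the four values $z=\pm1\pm\sqrt2$ contribute. For each of these, taking $z_0=1$, the form is $2iz=(1+i)^2z$ times the square of a nonzero linear form, so it contributes $q\chi(z)$. As $(1+\sqrt2)(1-\sqrt2)=-1$, the four values have the same character. Thus $\size{U_1}-\size{U_2}=8+8q\,\chi(1+\sqrt2)$.

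For the sum, put $h(t)=(t-t^{-1})^2$, so that $\Delta_+\Delta_-=4y^2z^2\bigl(h(y)+h(z)\bigr)$ for $y,z\in\FF_q^\times$ with $y_0=z_0=1$. Let $n(a)\le4$ be the number of $t\in\FF_q^\times$ with $h(t)=a$; then $\sum_a n(a)^2\le4q$. Adding up $1+\chi(\Delta_+\Delta_-)$ over all $(y,z)$ gives
\[
  \size{U_1}+\size{U_2}=q^2+S+O(q),\qquad S=\sum_{a,b\in\FF_q}n(a)n(b)\chi(a+b).
\]
The sum $\sum_{a\in\FF_q}\chi\bigl((a+b)(a+b')\bigr)$ equals $q-1$ if $b=b'$, and $-1$ otherwise by \eqref{eq:conic}. Hence, by Cauchy--Schwarz,
\[
  S^2\le4q\sum_a\Bigl(\sum_b n(b)\chi(a+b)\Bigr)^2\le4q\cdot q\sum_b n(b)^2\le16q^3 .
\]
The two sizes have sum $q^2+O(q^{3/2})$ and difference $O(q)$, so each is $\frac12q^2+O(q^{3/2})$.
\end{proof}

The definition of $\epsilon$, Lemma~\ref{lem:cyclic}, and the count of $\WW_4(\FF_q)$ require only $q\equiv1$ mod $4$. When $q\equiv5$ mod $8$, the element $i$ is a nonsquare, so transpositions negate $\epsilon$ while the other generators still preserve it. The sets $\{\epsilon=1\}$ and $\{\epsilon=-1\}$ then give the companion result \cite[Theorem 4]{OD}, in which $\Sigma$ appears as the singular locus.

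\begin{thm}
Let $q\equiv5$ mod $8$, and define $\Gamma'$ in the same way as $\Gamma$ but with only the cyclic permutations of the coordinates. Then $\WW_4(\FF_q)\setminus\Sigma$ is a disjoint union of two $\Gamma'$-invariant sets, exchanged by each transposition, of common size $\frac12q^2+O(q^{3/2})$.
\end{thm}

\end{document}
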